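# Spanning tree probabilities from a single Pfaffian, and their exact complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panova and Wilson expressed the grove partition function $Z[\tau]$ of a partial pairing on an annular-one graph as a sum of up to Catalan-many Pfaffians, with coefficients counting Dyck tilings. They asked whether it can be evaluated in polynomial time. We show that their sum is the constant term of one Pfaffian divided by a product of linear forms. This gives an explicit formula with $W(\tau)\le(1+k/p)^p\le 2^k$ numerical Pfaffians, where $\tau$ has $k$ arcs and $p$ peaks. We also show that $W(\tau)$ is the right measure of difficulty. Every formula of this kind needs at least $W(\tau)^{1/63}/(k+1)$ terms, and $Z[\tau]$ encodes arbitrary permanents with $\Omega(\log W(\tau))$ nonzero entries. In particular, computing $Z[\tau]$ takes polynomial time when the number of peaks is bounded, and is #P-complete in general.

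## 1. Introduction

### 1.1 Setting

An *annular-one graph* is a graph with positive conductances embedded in an annulus. It has nodes $1,\dots,n-1$ in cyclic order on one boundary and node $n$ on the other. A *grove* is a spanning forest in which every tree contains a node. Its weight is the product of its conductances.

A *partial pairing* $\tau$ divides the nodes into pairs, singletons, and internalized nodes; the last are treated as ordinary vertices. Write $Z[\tau]$ for the total weight of the groves that connect the nodes according to $\tau$. As in [PW], node $n$ is always paired, and we call its partner $f$. Let $\mathcal P$ be the set of paired nodes other than $n$, and put $N=|\mathcal P|=2k+1$. We assume $k\ge1$.

Cut the annulus along a path that starts between nodes $n-1$ and $1$, and give the edges crossing the cut parallel transport $z^{\pm1}$. Let $\mathscr L(z)$ be minus the Schur complement of the resulting Laplacian onto the nodes. The orientation is such that a unit edge joining nodes $i<j<n$ across the cut contributes $z$ to $\mathscr L_{ij}$. Let $\mathscr G(z)$ be the Green's function with sink $n$. The values $L,G$ at $z=1$ are symmetric, and the derivatives $L',G'$ at $z=1$ are antisymmetric.

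All formulas have two versions.

* *Response version:* $(A,A')=(L,L')$ and $Z_*=Z[1|2|\cdots|n]$.
* *Green version:* $(A,A')=(G,G')$, with each $G_{in}$ replaced by $1$, and $Z_*=Z[1,2,\dots,n]$.

Form a list of indices by reading the nodes in increasing order. Write $i$ for a node $i\in\mathcal P$, and $n^*$ for node $n$. In the response version, write $i^*,i$ for an internalized node and skip singletons. In the Green version, write $i,i^*$ for a singleton and skip internalized nodes. On this list define the antisymmetric matrix $M(x,h)$ by
$$
M_{ij}=(x_j-x_i)A_{ij}-hA'_{ij},\qquad M_{ij^*}=-M_{j^*i}=A_{ij},\qquad M_{i^*j^*}=0 .
$$
Here $h$ and the $x_i$ with $i\in\mathcal P$ are variables, and $x_i=0$ for $i\notin \mathcal P$.

### 1.2 Previous results

Read $\mathcal P\setminus\{f\}$ cyclically, starting after $f$. Writing U at the first node of each pair and D at the second gives a Dyck word $\lambda$. For a Dyck word $\mu$ on the same positions, put $x^\mu_i=-1$ if $i<f$ and $\mu$ has U at $i$. Put $x_i^\mu=1$ if $i>f$ and $\mu$ has D at $i$, and put $x^\mu_i=0$ otherwise.

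**Theorem (Panova–Wilson [PW, Theorem 1.1]).** *In both versions,*
$$
\frac{Z[\tau]}{Z_*}=\sum_{\mu\succeq\lambda}D(\lambda,\mu)\operatorname{Pf}M(x^\mu,1),\tag{1}
$$
*where $\mu$ runs over the Dyck words weakly above $\lambda$, and $D(\lambda,\mu)$ counts the cover-inclusive Dyck tilings of $\lambda/\mu$.*

We use (1) as an input. All we need about $D(\lambda,\mu)$ is that it depends only on $\lambda$ and $\mu$.

Formula (1) improved the determinant formulas of Kenyon and Wilson [KW4], and to my knowledge it is the best general formula known. For the *unnested* pairing $1,2|3,4|\cdots|2k+1,2k+2$ it has $\mathrm{Cat}_k\asymp4^k/k^{3/2}$ terms. Even for $\lambda=\mathrm U^\ell\mathrm D^\ell\mathrm U^\ell\mathrm D^\ell$ it has $\binom{2\ell}{\ell}$ terms. Panova and Wilson asked whether $Z[\tau]$ can be evaluated in polynomial time [PW, §4].

For graphs in a disc, nested pairings are given by one determinant [CIM], tripartite pairings by one Pfaffian [KW2], and general pairings by Dyck-tiling sums [KW3]. Kogan [K] recently expanded a Pfaffian in the Temperley–Lieb basis, with grove partition functions as the coefficients. That is the disc case of the intermediate identity (5) below.

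### 1.3 New results

Relabel $\mathcal P$ as $1,\dots,N$ in increasing order. *Gap* $i$ lies between $i$ and $i+1$ modulo $N$. Give it a variable $u_i$, and define $M(u)$ by substituting
$$
x_i=u_1+\dots+u_{i-1},\qquad h=u_1+\dots+u_N .
$$
Each pair of $\tau$ other than $\{f,n\}$ determines an *arc*: the set of gaps in the boundary interval that joins the pair and avoids $f$. The $k$ arcs are pairwise nested or disjoint, so they form a forest under inclusion. Put
$$
u(a)=\sum_{i\in a}u_i,\qquad F_\tau=\prod_{a\text{ an arc of }\tau}u(a).
$$
A minimal arc consists of one gap and is called a *peak*. Let $v_1,\dots,v_p$ be the variables of the peaks. We write $M(v)$ and $F_\tau(v)$ when all other gap variables are set to zero.

Consider a rational function whose denominator is a product of sums of distinct variables. Fix a total order on the variables, and expand the reciprocal of each sum as a geometric series in which its last variable dominates. Let $\operatorname{CT}$ denote the constant term. Equivalently, $\operatorname{CT}$ is the mean over any torus on which the modulus of each variable exceeds the sum of the moduli of the earlier ones.

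**Theorem 1 (one Pfaffian).** *In both versions, and for every order of $v_1,\dots,v_p$,*
$$
\frac{Z[\tau]}{Z_*}=\operatorname{CT}\frac{\operatorname{Pf}M(v)}{F_\tau(v)} .\tag{2}
$$
*The right sides of (1) and (2) agree as polynomials in the entries of $A$ and $A'$.*

For example, if $\lambda=\mathrm U^{\ell_1}\mathrm D^{\ell_1}\cdots\mathrm U^{\ell_p}\mathrm D^{\ell_p}$, then $Z[\tau]/Z_*$ is the coefficient of $v_1^{\ell_1}\cdots v_p^{\ell_p}$ in $\operatorname{Pf}M(v)$.

Let $\operatorname{sz}(a)$ be the number of arcs contained in $a$, including $a$ itself. Let $\operatorname{ht}(a)$ be the largest number of arcs in a nested sequence whose outermost arc is $a$. Join each non-minimal arc to one of its children of greatest height. This partitions the arcs into $p$ *chains*
$$
a_{j,1}\subset a_{j,2}\subset\dots\subset a_{j,\ell_j},\qquad \operatorname{ht}(a_{j,s})=s .
$$
Number the chains so that $\ell_1\le\dots\le\ell_p$, and let $v_j$ be the variable of $a_{j,1}$. Define
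$$
W(\tau)=\prod_{j=1}^p(\ell_j+1)=\prod_a\Big(1+\frac1{\operatorname{ht}(a)}\Big).
$$
Since $\sum_j\ell_j=k$, we have $2^p\le W(\tau)\le(1+k/p)^p\le2^k$.

For $r=(r_1,\dots,r_p)$ with $0\le r_j\le\ell_j$, define successively for $j=1,\dots,p$
$$
\theta_{j,0}=0,\qquad
\theta_{j,s}=\operatorname{sz}(a_{j,s})-\sum_{i<j:\ a_{i,1}\subset a_{j,s}}v_i(r)\quad(1\le s\le \ell_j),\qquad
v_j(r)=\theta_{j,r_j}.
$$

**Theorem 2 (a short sum).** *For each $r$ and $j$, the $\theta_{j,s}$ are distinct integers in $[0,k]$. In both versions,*
$$
\frac{Z[\tau]}{Z_*}=\sum_r\frac{\operatorname{Pf}M(v(r))}{\prod_{j=1}^p\prod_{s\ne r_j}(\theta_{j,r_j}-\theta_{j,s})}.\tag{3}
$$
*Hence, for rational conductances, $Z[\tau]$ can be computed in time $W(\tau)$ times a polynomial in the input size.*

In the two examples of §1.2, the number of terms drops from $\mathrm{Cat}_k$ to $2^k$, and from $\binom{2\ell}\ell$ to $(\ell+1)^2$. For small or almost completely nested pairings, (1) can be shorter than (3). The next theorem shows, unconditionally, that no formula of this type is more than polynomially shorter.

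**Theorem 3 (no much shorter sum).** *Fix $\tau$ and either version. Suppose that complex numbers $\gamma_i$ and points $u^{(i)}$ satisfy $Z[\tau]/Z_*=\sum_{i=1}^T\gamma_i\operatorname{Pf}M(u^{(i)})$ on all annular-one graphs. Then $T\ge W(\tau)^{1/63}/(k+1)$.*

For arbitrary algorithms we give a reduction that works for every $\tau$. Logarithms are to base 2.

**Theorem 4 (hardness of every pairing).** *There is a deterministic polynomial-time oracle algorithm with the following behavior. It receives $\tau$ and a square $\{-1,0,1\}$-matrix $B$ with at most $\frac1{126}\log W(\tau)$ nonzero entries, and it outputs $\operatorname{per}B$. Every query asks for $Z[\tau]$, for this same $\tau$, on a connected simple unweighted annular-one graph whose nodes all lie on one face.*

Computing the permanent of a $\{0,1\}$-matrix is #P-hard [V]. Under the counting exponential time hypothesis #ETH, the permanent of a $\{-1,0,1\}$-matrix with $m$ nonzero entries cannot be computed in time $2^{o(m)}$ [DHMTW, Theorem 1.3(i)]. Let (H) be the nonuniform form of this last statement: for some $\delta>0$ and all large $m$, Boolean circuits for these permanents have size at least $2^{\delta m}$.

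**Corollary 5.** *Let $\mathcal G$ denote the input graph.*

1. *Computing $Z[\tau]$ on unweighted graphs is #P-complete under Turing reductions, already for unnested pairings.*
2. *Under #ETH, there is no algorithm with running time $2^{o(k)}|\mathcal G|^{O(1)}$. Nor is there one with running time $g(p)|\mathcal G|^{o(p)}$ for any computable $g$.*
3. *Under (H), for any family of partial pairings, $Z[\tau]$ is computable in polynomial time on that family if and only if $W(\tau)\le n^{O(1)}$ on it.*

So the answer to the question of Panova and Wilson is no, unless $\mathrm{FP}=\#\mathrm P$. The constants 63 and 126 have not been optimized.

## 2. A lemma on constant terms

The degree of a rational function in a variable is the degree of its numerator minus the degree of its denominator.

**Lemma 6.** *Write $u_i=y_i-y_{i-1}$ for $1\le i\le N$. Let $R$ be a polynomial in $u$ divided by a product of factors $y_j-y_i$. Assume that the corresponding chords $ij$ of the polygon $0,1,\dots,N$ do not cross; repeated chords and shared endpoints are allowed. Assume also that $\deg_{y_i}R\le0$ for $0<i<N$. Then $\operatorname{CT}R$ does not depend on the order of $u_1,\dots,u_N$.*

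*Proof.* We use induction on $N$. The case $N=1$ is trivial.

For $N\ge2$, extend the chords to a triangulation. It has an ear whose tip $i$ is neither $0$ nor $N$. This is clear for a triangle, and a larger triangulated polygon has two non-adjacent ear tips. Thus
$$
R=\frac{U}{u_i^{\alpha}u_{i+1}^{\alpha'}E},
$$
where $E$ is the product of the factors not involving $y_i$, and $\deg_{y_i}U\le\alpha+\alpha'$.

Put $w=u_i+u_{i+1}=y_{i+1}-y_{i-1}$ and $s=u_i/u_{i+1}$. Write $U=\sum_{j\le\alpha+\alpha'} U_ju_i^j$ with each $U_j$ free of $y_i$. Then
$$
R=\sum_j\frac{U_j\,s^{j-\alpha}(1+s)^{\alpha+\alpha'-j}}{w^{\alpha+\alpha'-j}E}=\sum_e s^eR_e .
$$
The last sum is finite. Each $R_e$ is a function of the $N-1$ gap variables of the polygon with vertex $i$ removed, and its denominator again consists of noncrossing chords.

*The function $R_0$ satisfies the degree hypothesis.* With the other $y$'s fixed, $ds/s=w\,dy_i/(u_iu_{i+1})$. Taking the residue of $R\,ds/s$ at $s=0$ gives
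$$
R_0=\frac1{\alpha!}\,\partial_{y_i}^{\alpha}\Big(\frac{Uw}{u_{i+1}^{\alpha'+1}E}\Big)\Big|_{y_i=y_{i-1}} .
$$
Let $0<l<N$ with $l\ne i-1,i$. The function in parentheses equals $R\,u_i^\alpha w/u_{i+1}$, so it has degree at most $0$ in $y_l$. Differentiating in $y_i$ does not increase this degree. The substitution replaces $u_{i+1}$ by $w$, which preserves the degree of the denominator in $y_l$. Hence $\deg_{y_l}R_0\le0$. For $l=i-1$, argue symmetrically with the residue at $s=\infty$.

*For any order, $\operatorname{CT}R=\operatorname{CT}R_0$.* On the right side, $w$ takes the place of the later of $u_i,u_{i+1}$. By symmetry suppose that $u_{i+1}$ is later. Use the torus with radii $10,10^2,\dots,10^N$. On it, $s$ and $u_{i+1}$ are independent and uniformly distributed on circles, and $|s|\le1/10$. Given $s$, the variable $w=(1+s)u_{i+1}$ is uniform on a circle whose radius is within 10% of $|u_{i+1}|$. This is an admissible radius, so the conditional mean of $R_e$ is $\operatorname{CT}R_e$, whatever $s$ is. Averaging over $s$ leaves only the term $e=0$.

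By induction, $\operatorname{CT}R_0$ does not depend on the order. ∎

Lemma 6 and Lemma 8 below are modelled on two facts about cluster algebras: the invariance of the logarithmic volume form under mutation, and the proper Laurent monomial property [CL]. No result from that theory is used.

## 3. Proof of Theorem 1

Let $V$ be the space of polynomials in $x_1,\dots,x_N,h$ that are homogeneous of degree $k$, have degree at most one in each $x_i$, and are unchanged when all $x_i$ are shifted by the same constant. We regard them as polynomials in $u$.

Let $\sigma$ range over the partial pairings that can be drawn in the annulus and have the same singletons and internalized nodes as $\tau$. Choosing the partner of $n$ and then a noncrossing matching shows that there are $N\cdot\mathrm{Cat}_k=\binom Nk$ of them. An arc with endpoints $i<j$ has $u(a)=x_j-x_i$ or $u(a)=h+x_i-x_j$. Hence $F_\sigma\in V$.

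**Lemma 7.** *We have $\dim V=\binom Nk$. For any symmetric $A$ and antisymmetric $A'$, the polynomial $\operatorname{Pf}M$ lies in $V$.*

*Proof.* Let $E_j$ be the span of the squarefree monomials of degree $j$ in $x$, taken as an orthonormal basis. Let $\partial=\sum_i\partial_{x_i}$. On $E_{j-1}$ we have $\partial\partial^*-\partial^*\partial=N-2(j-1)$, which is positive for $j\le k$. So $\partial:E_j\to E_{j-1}$ is onto for $j\le k$. Since $V=\bigoplus_{j\le k}h^{k-j}\ker(\partial|_{E_j})$, its dimension telescopes to $\binom Nk$.

In a nonzero term of the Pfaffian, every starred index is matched to an unstarred one. This leaves $2k$ unstarred indices, so the term has degree $k$. Each $x_i$ occurs only in row and column $i$, so the degree in $x_i$ is at most one.

Now let $x_i$ vary also for the nodes that are listed twice. Adding $c$ times row and column $i^*$ to row and column $i$ replaces $x_i$ by $x_i+c$. So the Pfaffian does not depend on these extra variables. Shifting all the $x_i$ together leaves $M$ unchanged, which gives the shift invariance. ∎

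Cut the cycle of gaps at the node $f$ of $\tau$. That is, put $y_i=x_{f+i}$ for $0\le i\le N$, with the convention $x_{j+N}=x_j+h$. The differences $y_i-y_{i-1}$ are the gap variables, cyclically shifted, and $h=y_N-y_0$. In these coordinates, $F_\tau=\prod(y_j-y_i)$ over the pairs $i<j$ of a noncrossing perfect matching $\tau^\circ$ of $\{1,\dots,2k\}$.

Every $F\in V$ has degree at most one in each of $y_1,\dots,y_{2k}$. By Lemma 6,
$$
\Lambda_\tau(F)=\operatorname{CT}(F/F_\tau)\qquad(F\in V)
$$
does not depend on the order of the gaps.

**Lemma 8.** $\Lambda_\tau(F_\sigma)=\delta_{\sigma\tau}$. *Consequently the $F_\sigma$ form a basis of $V$.*

*Proof.* The case $\sigma=\tau$ is clear. Otherwise, let $a$ be minimal among the arcs of $\sigma$ that are not arcs of $\tau$. The arcs of $\sigma$ strictly inside $a$ are arcs of $\tau$, and they match up all nodes strictly between the endpoints of $a$. So $\tau$ has no other arc contained in $a$. Thus $\sigma$ has exactly one more arc contained in $a$ than $\tau$ has.

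Choose an order in which the gaps of $a$ come first, and grade monomials by their total degree in these gaps. If $b\subseteq a$, then $u(b)^{\pm1}$ is homogeneous of degree $\pm1$. If $b\not\subseteq a$, then every term in the expansion of $u(b)^{\pm1}$ has nonnegative degree. So every term of $F_\sigma/F_\tau$ has degree at least one, and the constant term is zero.

The $F_\sigma$ are therefore linearly independent, and there are $\dim V$ of them. ∎

Define a second functional on $V$ by $\Psi_\tau(F)=\sum_{\mu\succeq\lambda}D(\lambda,\mu)F(x^\mu,1)$. We evaluate it on the basis.

Consider the graph on $N+1$ nodes whose edges are the pairs of $\sigma$, with unit conductances. The response version of (1) applies to it. If connected graphs are required, add edges of conductance $\varepsilon$ and let $\varepsilon\to0$.

For this graph, $\operatorname{Pf}M$ has one term. An arc $a$ that avoids the cut contributes $x_j-x_i=u(a)$. An arc that crosses the cut contributes $x_j-x_i-h=-u(a)$. When the matching is drawn on a line, its only crossings are between arcs of the second kind and the pair containing $n$, one for each such arc. The signs cancel, so $\operatorname{Pf}M=F_\sigma$.

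Hence (1) gives $\Psi_\tau(F_\sigma)=\delta_{\sigma\tau}$. By Lemma 8,
$$
\Psi_\tau=\Lambda_\tau\quad\text{on }V.\tag{4}
$$
For an arbitrary graph, (1), (4) and Lemma 7 give $Z[\tau]/Z_*=\Lambda_\tau(\operatorname{Pf}M)$. Since this holds for every $\tau$, we also have
$$
\operatorname{Pf}M=\sum_\sigma\frac{Z[\sigma]}{Z_*}F_\sigma .\tag{5}
$$

Finally, choose an order in which the gaps that are not peaks come first. Every arc contains a peak, so these variables occur only with nonnegative exponents in the expansion. Setting them to zero therefore preserves the constant term. This proves (2). The polynomial identity follows from (4) and Lemma 7. ∎

**Remark.** Panova and Wilson also asked what lies behind the fact that their coefficients sum to the number of increasing labelings of a tree [KMPW]. It is the case $F=h^k$ of (4). After the non-peak variables are set to zero, $h=\sum_b u(b)$ over the maximal arcs $b$. By homogeneity, only the term $k!\prod_b u(b)^{\operatorname{sz}(b)}/\operatorname{sz}(b)!$ of $h^k$ contributes. Cancelling one factor $u(b)$ for each $b$ and using induction gives $\sum_\mu D(\lambda,\mu)=k!/\prod_a\operatorname{sz}(a)$.

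## 4. Proof of Theorem 2

We deform the denominator in (2) so that all its poles become simple.

Suppose that $a_{i,1}\subset a_{j,s}$ with $i\ne j$. Each arc of chain $i$ is a child of the next, and $a_{j,s}$ is not in chain $i$. So all of chain $i$ lies strictly inside $a_{j,s}$. Hence $\ell_i<s\le\ell_j$, and $i<j$.

With the non-peak variables set to zero, $u(a_{j,s})$ is therefore $v_j$ plus a sum of earlier variables. Put
$$
g_j=v_j\prod_{s=1}^{\ell_j}\big(u(a_{j,s})-\operatorname{sz}(a_{j,s})\big).
$$
This is a polynomial in $v_1,\dots,v_j$, monic of degree $\ell_j+1$ in $v_j$. When $v_i=v_i(r)$ for all $i<j$, its roots are $\theta_{j,0},\dots,\theta_{j,\ell_j}$.

We show by induction on $j$ that these roots increase strictly. We have $\theta_{j,0}=0$ and $\theta_{j,1}=1$. For $s\ge2$,
$$
\theta_{j,s}-\theta_{j,s-1}=1+\sum_b\big(\operatorname{sz}(b)-u(b)\big),
$$
where $b$ runs over the children of $a_{j,s}$ other than $a_{j,s-1}$, and $u(b)$ is evaluated at $v(r)$. Each such $b$ is the top arc of an earlier chain $i$. So $\operatorname{sz}(b)-u(b)=\theta_{i,\ell_i}-\theta_{i,r_i}\ge0$, which proves the claim. In particular all $v_i(r)\ge0$, and so $\theta_{j,s}\le\operatorname{sz}(a_{j,s})\le k$.

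Let $F=\operatorname{Pf}M(v)$. For large $\rho$ put
$$
I(\rho)=\frac1{(2\pi \mathrm i)^p}\oint_{|v_j|=10^j\rho}\frac{F\,dv_1\cdots dv_p}{g_1\cdots g_p}.
$$
Rescale $v$ by $\rho$. Since $F$ is homogeneous of degree $k=\sum_j\ell_j$, we get $I(\rho)\to\operatorname{CT}(F/F_\tau)$ as $\rho\to\infty$.

We now evaluate $I(\rho)$ exactly. For a polynomial $Q(v_1,\dots,v_j)$, let $\mathcal D_jQ$ be the coefficient of $v_j^{-1}$ in the expansion of $Q/g_j$ at $v_j=\infty$. It is a polynomial in $v_1,\dots,v_{j-1}$, because $g_j$ is monic. The circle for $v_j$ encloses all roots of $g_j$. Integrating in the order $v_p,\dots,v_1$ therefore gives $I(\rho)=\mathcal D_1\cdots\mathcal D_pF$.

At any point $(v_1,\dots,v_{j-1})$ where $g_j$ has distinct roots $\theta_0,\dots,\theta_{\ell_j}$, the residue theorem gives
$$
\mathcal D_jQ=\sum_{t}\frac{Q(v_1,\dots,v_{j-1},\theta_t)}{\prod_{s\ne t}(\theta_t-\theta_s)}.
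$$
Applying this for $j=1,\dots,p$ in turn yields (3).

The quantities $A$, $A'$, $Z_*$ and each numerical Pfaffian can be computed in polynomial time by linear algebra. Every denominator in (3) divides $(k!)^p$, so the partial sums have polynomial bit length. This gives the running time. ∎

## 5. Switches, and the proof of Theorem 3

From now on we use the coordinates $y_1,\dots,y_{2k}$ and the matching $\tau^\circ$ of §3. Write $[i,j]=y_j-y_i$, and let $a^-<a^+$ be the endpoints of an arc $a$.

A *switch* is a list of distinct arcs $a_1,b_1,\dots,a_r,b_r$. Its *links* are the pairs $\{a_i^+,b_i^-\}$ and $\{a_{i+1}^-,b_i^+\}$, where $a_{r+1}=a_1$. The arcs and links form one alternating cycle. The *ratio* of the switch is
$$
Y=\prod_{i=1}^r\frac{[a_i^+,b_i^-]\,[a_{i+1}^-,b_i^+]}{u(a_i)\,u(b_i)} .
$$
If we multiply $F_\tau$ by the ratios of some switches that share no arcs, we get a product of differences over a perfect matching of $\{1,\dots,2k\}$. Such a product lies in $V$.

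**Proposition 9.** *In polynomial time one can find an integer*
$$
\beta\ge\tfrac1{63}\log W(\tau)-\log(k+1)
$$
*and $2\beta$ switches, no two sharing an arc, whose ratios $Y_1,\dots,Y_\beta,Y'_1,\dots,Y'_\beta$ satisfy*
$$
\operatorname{CT}\prod_{e\in S}Y_e\prod_{e\in S'}Y'_e=\delta_{SS'}\qquad\text{for all }S,S'\subseteq\{1,\dots,\beta\}.\tag{6}
$$

*Proof.* **Bundles and marks.** Put $H_{-1}=0$ and $H_s=H_{s-1}+2^{8^s}-1$ for $s\ge0$. For each chain $j$ with $\ell_j\ge H_s$, the arcs $a_{j,r}$ with $H_{s-1}<r\le H_s$ form a *bundle of scale $s$*. Let $n_s$ be the number of bundles of scale $s$. The *mark* of a bundle is the leftmost gap of its innermost arc, and it has the scale of its bundle.

Distinct arcs have no common endpoint. So the marks are distinct, and an arc contains the leftmost gap of $a$ exactly when it contains $a$.

An arc in a bundle of scale $s$ contains its own mark and no other mark of scale at least $s$. Higher scales are excluded by comparing heights. Another chain lying inside the arc has length less than $H_s$, as in §4, so it has no bundle of scale $s$.

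**Quadruples.** The marks of scale greater than $s$ cut the line into at most $1+\sum_{t>s}n_t$ intervals. In each interval, group the marks of scale $s$ into consecutive quadruples, leaving at most three unused. The number $q_s$ of quadruples of scale $s$ satisfies
$$
4q_s\ge n_s-3-3\sum_{t>s}n_t .
$$
Put $\beta=\sum_s8^sq_s$ and $\Sigma=\sum_s8^sn_s$. Let $s_*$ be the largest scale that occurs, so that $8^{s_*}\le\log(k+1)$. Summing over $0\le s\le s_*$ gives
$$
4\beta\ge\Sigma-\tfrac{24}{7}8^{s_*}-\tfrac37\Sigma,\qquad\text{so}\qquad\beta\ge\tfrac17\Sigma-\log(k+1).
$$
Since $H_0=1$, each chain has $H_s\le\ell_j<H_{s+1}$ for some $s\ge0$. Then $\log(\ell_j+1)\le8^{s+1}+1\le9\cdot8^s$. Thus $\log W(\tau)\le9\Sigma$, which proves the bound on $\beta$.

**The switches.** Consider a quadruple of scale $s$. From left to right, let its bundles be $\mathcal B_1,\dots,\mathcal B_4$, and let their marks have variables $w_1,\dots,w_4$.

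We give this quadruple $8^s$ indices $e$, whose *sizes* $r_e$ are $1,2,4,\dots,2^{8^s-1}$. The switch with ratio $Y_e$ takes $r_e$ arcs $a_i$ from $\mathcal B_1$ and $r_e$ arcs $b_i$ from $\mathcal B_3$. The switch with ratio $Y'_e$ does the same with $\mathcal B_2$ and $\mathcal B_4$. The sizes add up to the number of arcs in a bundle, so no arc need be used twice.

**The constant term.** Give each mark a weight equal to its scale, and give every other gap weight $-1$. Order the gaps by increasing weight, and extend the weight additively to Laurent monomials.

For the quadruple above, take $a,a'\in\mathcal B_1$ and $b\in\mathcal B_3$. Modulo variables of weight less than $s$,
$$
u(a)\equiv w_1,\qquad u(b)\equiv w_3,\qquad[a^+,b^-]\equiv w_2,\qquad[a'^-,b^+]\equiv w_1+w_2+w_3 .
$$
The analogous statements hold for $\mathcal B_2$ and $\mathcal B_4$. So, up to monomials of negative weight, the expansions of $Y_e$ and $Y_e'$ are $R^{r_e}$ and $R'^{\,r_e}$, where
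$$
R=\frac{w_2(w_1+w_2+w_3)}{w_1w_3},\qquad R'=\frac{w_3(w_2+w_3+w_4)}{w_2w_4}.
$$
All monomials of $R$ and $R'$ have weight zero. Hence the terms of negative weight do not contribute to (6).

Different quadruples have different variables, so the constant term factors over the quadruples. For one quadruple and $\alpha,\alpha'\ge0$,
$$
\operatorname{CT}R^\alpha R'^{\,\alpha'}
=\operatorname{CT}\Big(\frac{w_2}{w_3}\Big)^{\alpha-\alpha'}\Big(1+\frac{w_2+w_3}{w_1}\Big)^{\alpha}\Big(1+\frac{w_2+w_3}{w_4}\Big)^{\alpha'}=\delta_{\alpha\alpha'} .
$$
In (6), $\alpha$ and $\alpha'$ are the sums of the sizes of the quadruple's indices in $S$ and in $S'$. Uniqueness of binary expansions finishes the proof. ∎

**Proof of Theorem 3.** Let $\Phi(F)=\sum_i\gamma_iF(u^{(i)})$. By (5), the hypothesis says that $Z[\tau]=\sum_\sigma\Phi(F_\sigma)Z[\sigma]$. This identity is polynomial in the conductances, so it also holds on disconnected graphs.

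Apply it to the graph whose edges are the pairs of $\sigma$, with the singletons isolated and the internalized nodes attached as leaves. We get $\Phi(F_\sigma)=\delta_{\sigma\tau}$. Hence $\Phi=\Lambda_\tau$ on $V$.

The switches share no arcs. So $F_\tau\prod_{S}Y_e\prod_{S'}Y'_e=P_SQ_{S'}$ for polynomials $P_S$ and $Q_{S'}$ that depend only on $S$ and on $S'$ respectively. By (6), the $2^\beta\times2^\beta$ matrix $\big(\Phi(P_SQ_{S'})\big)$ is the identity. It is also a sum of $T$ matrices of rank at most one. Therefore $T\ge2^\beta\ge W(\tau)^{1/63}/(k+1)$. ∎

## 6. Proof of Theorem 4

For a symmetric $2k\times2k$ matrix $K$, put
$$
\Pi_\tau(K)=\Lambda_\tau\Big(\operatorname{Pf}\big([i,j]K_{ij}\big)_{i,j=1}^{2k}\Big).
$$
This does not depend on the diagonal of $K$. We first encode a permanent in $\Pi_\tau$, and then recover $\Pi_\tau$ from grove counts.

**Lemma 10.** *Let $B$ be a $d\times d$ matrix over $\{-1,0,1\}$ with $m\le\beta$ nonzero entries. Then $\operatorname{per}B$ can be computed in polynomial time from at most $2m+1$ values $\Pi_\tau(K)$, where each $K$ is an integer matrix with $|K_{ij}|\le k$.*

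*Proof.* We may assume that $B$ has no zero row or column. Number its nonzero entries $B_1,\dots,B_m$. We use only the $2m$ switches with ratios $Y_e,Y'_e$ for $e\le m$. Call the first arc $a_1$ of each its *lead arc*, and write $Y_\gamma$ for the ratio of a switch $\gamma$. With $t$ a parameter, put $\omega_\gamma=tB_e$ for the switch of $Y_e$, and $\omega_\gamma=t$ for the switch of $Y_e'$.

Let $C$ be the following symmetric block-diagonal matrix, indexed by these switches. Each row of $B$ gives a block on the unprimed switches of its entries. Each column of $B$ gives a block on the primed switches of its entries. Every block is the Laplacian of a path, which is $0$ for a block of size one.

Define $K(t)$ as follows, with all unlisted entries zero.

* If $i\ne j$ are endpoints of the lead arcs of $\gamma$ and $\delta$, possibly with $\gamma=\delta$, then $K_{ij}=C_{\gamma\delta}$.
* If $i,j$ are the two endpoints of an arc that is not a lead arc, then $K_{ij}=1$.
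* In each switch $\gamma$, one link has entry $\pm\omega_\gamma$, with the sign chosen below. The other links have entry $1$.

We claim that
$$
\operatorname{Pf}\big([i,j]K_{ij}\big)=F_\tau\cdot\det\big(C+\operatorname{diag}(\omega_\gamma Y_\gamma)\big).\tag{7}
$$
Reorder the indices into consecutive pairs $(a^-,a^+)$. This permutation is even, because $\tau^\circ$ has no crossings.

In a switch, each endpoint of a non-lead arc can be matched only along its arc or along its link. So a contributing perfect matching uses either all non-lead arcs of the switch and none of its links, or all of its links. Exchanging all the links for all the arcs of the switch changes the Pfaffian sign by a factor that depends only on the switch. Choose the sign of $\pm\omega_\gamma$ to cancel this factor.

The second alternative then contributes $\omega_\gamma Y_\gamma\prod_{a\in\gamma}u(a)$. We may therefore delete the links and add $\omega_\gamma Y_\gamma u(a_1)$ to the entry in position $(a_1^-,a_1^+)$.

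Every non-lead arc $a$ now splits off a factor $u(a)$. The remaining matrix is $X(\widetilde C\otimes J)X^{\mathsf T}$, where
$$
\widetilde C=C+\operatorname{diag}(\omega_\gamma Y_\gamma),\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad X=\bigoplus_{a\text{ lead}}\begin{pmatrix}1&y_{a^-}\\1&y_{a^+}\end{pmatrix}.
$$
Diagonalizing the symmetric matrix $\widetilde C$ by congruence shows that $\operatorname{Pf}(\widetilde C\otimes J)=\det\widetilde C$. Also $\det X=\prod_{a\text{ lead}}u(a)$. This proves (7).

If $C_0$ is the Laplacian of a path, then by the matrix-tree theorem $\det(C_0+\operatorname{diag}(z_i))$ has constant term $0$ and linear part $\sum_i z_i$. There are $2d$ blocks. So the coefficient of $t^{2d}$ in the determinant in (7) is
$$
\prod_{\text{rows}}\Big(\sum_{e\text{ in the row}}B_eY_e\Big)\prod_{\text{columns}}\Big(\sum_{e\text{ in the column}}Y'_e\Big).
$$
By (6), its constant term is the sum of $\prod_{e\in S}B_e$ over the sets $S$ that meet every row and every column exactly once. This sum is $\operatorname{per}B$.

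Thus $\Pi_\tau(K(t))$ is a polynomial in $t$ of degree at most $2m$ whose coefficient of $t^{2d}$ is $\operatorname{per}B$. Interpolate it at $t=0,\dots,2m$. The entries of $K(t)$ are then at most $2m\le k$ in absolute value. ∎

The next proof uses the known device of simulating a crossing with negative conductances, which I recall from K. Schrøder's work on mixed-sign conductor networks.

**Lemma 11.** *Let $K$ be a symmetric integer matrix with $|K_{ij}|\le k$. Then $\Pi_\tau(K)$ can be computed in polynomial time with queries of the kind described in Theorem 4.*

*Proof.* Let $\Gamma$ be a network in a disc with boundary nodes $1,\dots,2k$ and response matrix $L$. Let $\Delta^\circ$ be its Laplacian restricted to the non-node vertices. Add nodes $2k+1$ and $2k+2$ joined by a unit edge, and embed the result in the annulus away from the cut. Then $L'=0$, and $Z_*=\det\Delta^\circ$ by the matrix-tree theorem. The response version of Theorem 1 gives
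$$
Z_\Gamma[\tau^\circ]=\det\Delta^\circ\cdot\Pi_\tau(L).\tag{8}
$$
This is an identity of rational functions of the conductances. So it holds for conductances of either sign, provided that $\det\Delta^\circ\ne0$.

**A signed planar network with response $K$.** For each $i<j$, draw $|K_{ij}|$ curves from $i$ to $j$ in the disc. Draw them in general position, with polynomially many crossings. Replace a curve that has $r$ crossings by a path of $2r+1$ edges with conductances
$$
\operatorname{sign}K_{ij},\ 1,\ -1,\ \dots,\ 1,\ -1 .
$$
Place one crossing on each edge in an even position. The crossed edges are then pairwise vertex-disjoint and contain no node.

A path with conductances $\kappa_e$ has interior Laplacian determinant $\prod_e\kappa_e\cdot\sum_e\kappa_e^{-1}$ and effective conductance $(\sum_e\kappa_e^{-1})^{-1}$. For our paths these are $\pm1$ and $\operatorname{sign}K_{ij}$.

Next, replace each pair of crossing edges $ac$, $bd$ by a wheel. Its centre is a new vertex joined to $a,b,c,d$ with conductance $4$. Its rim is the cycle $abcd$ with conductance $-1$ on each edge. Eliminating the centre, whose diagonal entry is $16$, produces conductance $1$ between each two of $a,b,c,d$. The rim cancels four of these six edges and leaves $ac$ and $bd$.

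Finally, join each two consecutive nodes by parallel edges of conductances $1$ and $-1$. The resulting network $\Gamma$ is planar and connected. It has $L_{ij}=K_{ij}$ for $i\ne j$, and $\det\Delta^\circ=\pm16^{\#\text{crossings}}$ with a computable sign. By (8), it remains to compute $Z_\Gamma[\tau^\circ]$.

**Removing signs and weights.** Replace every conductance $-1$ by a variable $\xi$. Then $Z_\Gamma[\tau^\circ]$ is a polynomial in $\xi$ of degree at most $|E(\Gamma)|$. Its value at $-1$ can be interpolated from its values at $\xi=1,\dots,|E(\Gamma)|+1$.

For each of these values, replace every edge of conductance $\kappa$ by $2\kappa$ parallel unweighted paths of length two. A grove can cover the new vertices in $4^\kappa$ ways that do not join the two ends, and in $\kappa4^\kappa$ ways that do. So the replacement multiplies the grove sum by $4^\kappa$. The graph is now simple and unweighted.

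**Restoring the other nodes.** Attach $f$ as a leaf to the first node of $\tau^\circ$, and attach $n$ as a leaf to $f$. Attach each singleton and each internalized node as a leaf to the cyclically preceding node of $\mathcal P$. A grove of type $\tau$ must use the edge $fn$ and the edges at the internalized nodes, and it can use no other new edge. So $Z[\tau]$ on the enlarged graph equals the required count. This graph is connected and annular-one, and all its nodes lie on one face. ∎

**Proof of Theorem 4.** Let $B$ have $m\le\frac1{126}\log W(\tau)$ nonzero entries. If $m\le\beta$, apply Lemmas 10 and 11. Otherwise $m>\beta\ge2m-\log(k+1)$, so $2^m<k+1$. In that case we compute the permanent directly, by examining all subsets of the nonzero entries. ∎

**Proof of Corollary 5.**

(1) Counting groves of a given type is in #P. For hardness, apply Theorem 4 to the unnested pairing with $k=126m$ arcs, which has $W=2^k$.

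(2) The same reduction turns a $2^{o(k)}|\mathcal G|^{O(1)}$ algorithm into a $2^{o(m)}$ algorithm for the permanent, contradicting #ETH.

For the second claim, let $p=p(m)$ tend to infinity slowly enough that $g(p)\le m$ and $p\log p\le m$ for large $m$. Take $\lambda=(\mathrm U^\ell\mathrm D^\ell)^p$ with $\ell=2^{\lceil126m/p\rceil}$. Then $\log W(\tau)\ge126m$. The reduction takes time $2^{O(m/p)}$, and its query graphs have size $2^{O(m/p)}$. The supposed algorithm would again compute the permanent in time $2^{o(m)}$.

(3) If $W(\tau)\le n^{O(1)}$, apply Theorem 2. Conversely, suppose that the family has a polynomial-time algorithm. Fix a member $\tau$ and build it into the algorithm of Theorem 4. This gives a circuit of size $n^{O(1)}$ for permanents with $m=\lfloor\frac1{126}\log W(\tau)\rfloor$ nonzero entries. By (H), either $m$ is bounded or $2^{\delta m}\le n^{O(1)}$. In both cases $W(\tau)\le n^{O(1)}$. ∎
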